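# Three-Dimensional Acoustic Turbulence: Diffraction Versus Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounds on the energy flux of non-dispersive three-dimensional sound are proved directly from the nonlinear string equation, without random phases or perturbation series. Up to logarithms, the cascade rate cannot exceed the rate at which the nonlinearity in a narrow cone balances its diffraction. The flux is therefore at most quartic in the amplitude unless the field concentrates in jets. For scale-local interactions, the same mechanism makes the Zakharov–Sagdeev spectrum $k^{-3/2}$ a lower bound. For the full equation at finite amplitude, a field that is evenly spread in angle and has bounded flatness in cones cannot sustain a cascade with a spectrum steeper than $k^{-1.591}$. This excludes both the Kadomtsev–Petviashvili and the Kolmogorov spectra for such fields.

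---

**1.** Sound without dispersion has two competing statistical descriptions. Resonant three-wave interactions lead to the Zakharov–Sagdeev (ZS) spectrum [1],

$$E(k)\propto\epsilon^{1/2}k^{-3/2},\tag{1}$$

where $\epsilon$ is the energy flux. Here $\epsilon\propto M^4$, with $M$ the wave amplitude. Breaking leads instead to random shocks, with $\epsilon\propto M^3$ and the Kadomtsev–Petviashvili (KP) spectrum [2],

$$E(k)\propto k^{-2}.\tag{2}$$

Newell and Aucoin [3] derived a kinetic equation for the non-dispersive case by perturbation theory. L'vov, L'vov, Newell and Zakharov [4] compared the shock and diffraction times of a bundle of rays. They also found two-loop terms as large as the one-loop term, so the expansion is not controlled.

Kochurin and Kuznetsov [5] observed both (1) and (2) in direct simulations. Their weak regime consisted of narrow jets in $k$-space. They attributed it to diffraction, since the diffraction energy of a selected jet was much larger than its cubic energy.

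Recent work on the constant in (1), on its stability and on the cascade takes the kinetic equation as given [6]. At the level of the dynamical equation, there are third-order laws [7] and the Onsager-type estimate $\epsilon\lesssim k u_k^3$ [8]. That estimate makes no use of diffraction. It excludes a non-intermittent spectrum only if it is steeper than $k^{-5/3}$.

In this Letter the diffraction mechanism is proved for the dynamical equation, and the Onsager-type estimate is improved in both the power of the amplitude and the spectral exponent. The tools are adapted from harmonic analysis: decomposition in angle and in distance from the dispersion cone [9], and freezing of a rough wave speed on short scales [10].

**2.** Consider the non-dispersive model of [5],

$$u_t=-\Delta\phi,\qquad \phi_t=-u-u^2 ,$$

in a periodic box of any size. All fields have zero mean, and $\langle\cdot\rangle$ is the volume average. Put $\Lambda=|\nabla|$, $w=-\Lambda\phi$ and $z=u+iw$. With pumping and damping,

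$$z_t=i\Lambda z+i\Lambda P_K(u^2)-\gamma z+f .\tag{3}$$

Here $P_K$ removes the modes with $k>K$, as in a pseudo-spectral code, and $z,f$ contain only modes with $k\le K$. The damping rate $\gamma(k)\ge0$ is arbitrary and acts on both fields.

The wave energy is $E=\langle|z|^2\rangle/2$. The normal variable is $\psi=\Lambda^{-1/2}z$, and $\mathcal N=\langle|\psi|^2\rangle$ measures the wave action. The nonlinear term removes energy from the modes $k\le\kappa$ at the rate

$$\Pi_\kappa=-\langle w_{\le\kappa}\,\Lambda(u^2)\rangle .$$

Split $z=\sum_Nz_N$ smoothly into shells $k\sim N$. Split each shell by smooth, even Fourier filters $P^\theta_\nu$ into about $\theta^{-2}$ double cones of angle $\theta$ and axis $\nu$. For $\theta=1$ the filter is the identity. The numbers $N$, $K$, $\theta$ and the rates $\mu$, $\Gamma$ below are powers of two.

A cone of angle $\theta$ in shell $N$ diffracts at the rate $N\theta^2$. The cones with diffraction rate $\mu$ thus have the angle

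$$\theta_N(\mu)=\min\{1,(\mu/N)^{1/2}\},$$

rounded up. We write $\lesssim$ for inequality up to a constant.

**3.** All the results rest on one inequality. For a function of space and time, define the normalized cone moments

$$[g]_{p,\theta}=\theta^{2/p-1}\Big(\sum_\nu\|P_\nu^\theta g\|_p^p\Big)^{1/p}.$$

For an isotropic Gaussian field they do not depend on $\theta$, because a cone then holds an amplitude proportional to $\theta$.

**Lemma.** *Let $g_1,g_2,g_3$ lie in the shells $N_1,N_2,N_3$, let $n=\min N_j$, and let $c\sim1$. Suppose that either $\mu\ge n$, or all three space-time spectra lie in $\big||\omega|-ck\big|\lesssim\mu$. If $\sum1/p_j=1$, then*

$$\Big|\int g_1g_2g_3\,d\mathbf r\,dt\Big|\lesssim\theta_n(\mu)\prod_j[g_j]_{p_j,\theta_{N_j}(\mu)} .\tag{4}$$

The proof is in Sec. I of the Supplemental Material. The small factor $\theta_n(\mu)$ is the gain due to diffraction. To use it, the frequency broadening $\mu$ must be derived from the equation.

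**4.** For a solution of (3) on $0\le t\le T$, let

$$A(\mu)=\sum_N\max_\nu\ \sup_{\mathbf r,t}\big|P_\nu^{\theta_N(\mu)}z_N\big| .$$

Then $KA(\mu)$ bounds the nonlinear rate in the cones that diffract at the rate $\mu$. Let $\Gamma\le K$ be any number such that

$$KA(\mu)\le(\mu\Gamma)^{1/2}\qquad\text{for }\ \Gamma\le\mu\le K .\tag{5}$$

At $\mu=\Gamma$ this says that nonlinearity does not exceed diffraction. Put $L=2+\log_2(K/\Gamma)$.

Damping and pumping enter through

$$D=\int_0^T\langle|\gamma^{1/2}\psi|^2\rangle dt,\qquad
I=\max_{\Gamma\le\mu\le K}\ \mu\int_{|\omega-k|>\mu}\frac{|\hat f|^2}{k\,(\omega-k)^2}.$$

Here $\hat f$ is the space-time Fourier transform of $f$ restricted to $[0,T]$, and the last integral includes the sum over $\mathbf k$.

**Theorem 1.** *Every solution of (3) satisfying (5) obeys, for every $\kappa$,*

$$\Big|\int_0^T\Pi_\kappa\,dt\Big|\le C\kappa\,\big(X+X^{1/2}B\big),\tag{6}$$

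$$X=L^5\,\Gamma\int_0^T\mathcal N\,dt,\qquad B^2=\mathcal N(0)+\mathcal N(T)+D+I .$$

*The constant $C$ is absolute.*

The proof is in Sec. II.

Consider a steady state pumped at $k\sim k_f$, with mean flux $\epsilon$ through $\kappa\sim k_f$ and with $\mathcal N\sim E/k_f$. Take $T\ge1/\Gamma$ and suppose $D+I\lesssim L\epsilon T/k_f$. This is the normal size for white-in-time pumping: each of the at most $L$ quantities in $I$ has mean $\lesssim\epsilon T/k_f$, and $D$ is the dissipated action. Then (6) gives $\epsilon T\lesssim\kappa X+(\kappa XL\epsilon T)^{1/2}$, so that

$$\epsilon\lesssim L^6\,\Gamma E .\tag{7}$$

As an example, fix $K/k_f$ and take $J$ evenly spread, mutually incoherent jets of width $\theta_0\le J^{-1/2}$. A cone holds the amplitude $MJ^{-1/2}\min(1,\theta/\theta_0)$ for $\theta<J^{-1/2}$, and $M\theta$ for larger $\theta$. Omitting logarithms, (5) holds with

$$\frac\Gamma K\sim\max\Big\{M^2,\ \min\Big(\frac M{\sqrt J},\ \frac{M^2}{J\theta_0^2}\Big)\Big\}.$$

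If $M/\sqrt J<\theta_0^2$, or if the jets fill the sphere, the flux is at most quartic in $M$. Thus $E\gtrsim\epsilon^{1/2}$ up to logarithms, the amplitude law of (1). A cubic flux, of order at most $M^3/\sqrt J$, requires the opposite inequality. For a single plane wave, $\Gamma$ is the inverse breaking time.

This is a precise form of the criterion of [5]. It has to be tested on all the cones in (5), not on one jet as a whole. A sinusoidal plane wave tilted inside a jet has positive diffraction energy and zero cubic energy, yet it breaks.

**5.** To obtain the exponent in (1), first remove the sweeping of short waves by long ones, as Kraichnan did for fluid turbulence [11]. Replace $u^2$ in (3) by the sum of $(u_{N_1}u_{N_2})_{N_3}$ over triples of shells whose ratios are at most a fixed $\lambda$. The system remains Hamiltonian, and it is still non-dispersive.

Keep the modes $1\le k\le K$, pump at $k\le2$, and damp only at $k>\kappa\ge2$. Let $\epsilon=T^{-1}\int_0^T\langle|\gamma^{1/2}z|^2\rangle dt$ be the mean dissipation rate.

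**Theorem 2.** *Let $\alpha_N=\alpha N^{-s}$, with $\alpha\le1/2$ and $1/4\le s\le1/2$. Suppose that a solution of the scale-local system satisfies*

$$\sup_{\mathbf r,t}|P^\theta_\nu z_N|\le\theta\alpha_N\qquad\text{for }\ \alpha_N\le\theta\le1 .\tag{8}$$

*Define $L$ and $I$ with $\Gamma=\alpha^2$ and with $\lambda K$ in place of $K$, and suppose $I\le C_0L\epsilon T$. Then*

$$\epsilon\le C\big(L^7\alpha^4\kappa^{1-4s}+\alpha^2/T\big),\tag{9}$$

*where $C$ depends only on $\lambda$ and $C_0$.*

The proof is in Sec. III. For a long window, (9) reads $\alpha_\kappa^2/\kappa\gtrsim L^{-7/2}\epsilon^{1/2}\kappa^{-3/2}$. If the cone amplitudes are comparable to their root-mean-square values, $\alpha_\kappa^2/\kappa$ is the spectrum $E(\kappa)$. So the ZS spectrum is a lower bound, in both its exponent and its dependence on the flux. No kinetic equation has been used.

**6.** Now restore all interactions, and remove the cutoff and the damping. Consider a weak solution in a fixed box with $|u|\le1/4$, driven by a smooth real force with finitely many harmonics. Shocks are allowed, and the amplitude need not tend to zero.

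Let $S$ be a smooth low-pass filter at the wave number $\kappa$. The Hamiltonian $\langle w^2/2+u^2/2+u^3/3\rangle$ of the filtered fields changes by the work of the force minus the flux

$$\Pi^H_\kappa=-\langle\tau\,\Lambda Sw\rangle,\qquad\tau=S(u^2)-(Su)^2 .$$

**Theorem 3.** *Let $1/4<s<1/3$. Suppose that for all $N$, and for all $N^{-1/8}\le\theta\le1$,*

$$\sum_\nu\int|P^\theta_\nu z_N|^4\,d\mathbf r\,dt\le C\,\theta^2N^{-4s}.\tag{10}$$

*Then, for every smooth $\eta(t)$ with compact support in the time interval,*

$$\Big|\int\eta^3\,\Pi^H_\kappa\,dt\Big|\lesssim\kappa^{-\delta},\qquad\delta=\frac{6s^2+5s-2}{2(1+s)} .\tag{11}$$

*In particular, there is no anomalous dissipation if $s>(\sqrt{73}-5)/12\approx0.2953$.*

The proof is in Sec. IV. The standard threshold is $s=1/3$ [8].

Condition (10) holds for a spectrum $E(k)\lesssim k^{-1-2s}$ if the energy is evenly spread over the cones and the cone signals have bounded flatness. Only angles down to $k^{-1/8}$ are involved. Such a field can carry a constant flux to arbitrarily small scales only if its spectrum is no steeper than $k^{-\beta_*}$, where

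$$\beta_*=\frac{1+\sqrt{73}}6\approx1.591 .$$

Any steeper cascade, including $k^{-5/3}$ and the KP spectrum, must concentrate in angle or be intermittent.

**7.** In summary, diffraction limits the acoustic cascade beyond perturbation theory. It lowers the flux from cubic to quartic order in the amplitude, and it lowers the Onsager threshold below the Kolmogorov value. A stronger cascade requires concentration in the cones.

These results are upper bounds on the flux in terms of measurable cone amplitudes. They do not predict those amplitudes, prove that a ZS state exists, or give its constant. The exponent $3/2$ is reached only for scale-local interactions. For the full equation the interval $3/2<\beta\le\beta_*$ of spectra $k^{-\beta}$ remains open.

---

## Supplemental material

This part contains the proofs of the Lemma (Sec. I), of the bound on the cascade rate (Sec. II), of the ZS bound (Sec. III) and of the improved Onsager threshold (Sec. IV). An unlabelled norm is the space-time $L^2$ norm.

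### I. Interaction of cones

**Proof of the Lemma.** Order the shells so that $n=N_1\le N_2\le N_3$. The integral vanishes unless $N_2\sim N_3$. Write $\theta_j=\theta_{N_j}(\mu)$, and split each $g_j$ into cones of angle $\theta_j$.

Let $\mu\ll n$. The conditions $\sum\mathbf k_j=0$ and $\sum\omega_j=0$ give $|\sum\pm k_j|\lesssim\mu$, and the signs cannot all be equal. So for two of the vectors,

$$\min(k_a,k_b)\,\angle(\mathbf k_a,\mathbf k_b)^2\lesssim k_a+k_b-|\mathbf k_a+\mathbf k_b|\lesssim\mu .$$

Hence all three vectors are collinear to within the angle $O(\theta_1)$. For $\mu\gtrsim n$ this holds trivially, because $\theta_1\sim1$. In either case the two long vectors are collinear to within $O(\theta_1n/N_3)=O(\theta_3)$.

Thus each cone of $g_2$ or $g_3$ occurs in $O(1)$ nonzero triples, and each cone of $g_1$ occurs in $O(\theta_1^2/\theta_3^2)$ triples. Apply Hölder's inequality to the integral and to the sum over triples. The result is $\prod_j[g_j]_{p_j,\theta_j}$ times

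$$\theta_3^{1-2/p_2}\,\theta_3^{1-2/p_3}\,(\theta_1/\theta_3)^{2/p_1}\,\theta_1^{1-2/p_1}=\theta_1 .\qquad\blacksquare$$

Let $Q_\mu$ be the filter with symbol $q((\omega-ck)/\mu)$. Here $q$ is smooth, even and nonincreasing in the modulus of its argument. It equals 1 on $[-1,1]$ and 0 outside $[-2,2]$. We use two facts.

**(a)** $[g]_{2,\theta}\lesssim\|g\|$, by Plancherel's theorem.

**(b)** On shell $N$, the filters $Q_\mu$ and $Q_{\mu/2}$ are bounded in the norm $[\,\cdot\,]_{p,\theta_N(\mu)}$.

To see (b), note that $|k\mp\nu\cdot\mathbf k|\lesssim\mu$ on each half of such a cone. In the variables $(\omega\mp c\,\nu\cdot\mathbf k)/\mu$, $k_\parallel/N$ and $\mathbf k_\perp/(N\theta)$, the symbol times a cutoff to the cone is a uniformly smooth bump. Its kernel is therefore uniformly integrable.

### II. Bound on the cascade rate

Take $c=1$. Set $z$ and $\psi$ equal to zero outside $[0,T]$. This sharp cutoff commutes with squaring, so for all $t$

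$$(\partial_t-i\Lambda)\psi=iF-\gamma\psi+\Lambda^{-1/2}f+\psi(0)\delta(t)-\psi(T)\delta(t-T),\tag{S1}$$

where $F=\Lambda^{1/2}P_K(u^2)$ and $f$ is also cut off. Define

$$e=\|\psi\|,\qquad m(\mu)=\|(1-Q_\mu)\psi\|,\qquad\Phi(\mu)=\|Q_\mu F\|,\qquad u_\mu=\mathrm{Re}\,Q_\mu z .$$

Since $\sup|u|\lesssim A(K)$, condition (5) gives

$$\|F\|\lesssim(K\Gamma)^{1/2}e.\tag{S2}$$

Let $\mu_1\sim C_1\Gamma L^3$, where $C_1$ is a large absolute constant. If $\mu_1\ge K$, then (6) follows from (S2) and $|\int\Pi_\kappa dt|\le\kappa e\|F\|$. So assume $\mu_1<K$, and put

$$b=\max_{\mu_1\le\mu\le K}\mu^{1/2}m(\mu).$$

**Step 1: a bilinear estimate.** Let $y$ be $u_\mu$ or $u_{\mu/2}$, with $\Gamma\le\mu\le K$. Let $v=\mathrm{Re}\,\Lambda^{1/2}g$, where $g$ has its spectrum in $k\le K$, $|\omega-k|\lesssim\mu$. We claim that

$$\|Q_\mu\Lambda^{1/2}P_K(yv)\|\lesssim L^{1/2}KA(\mu)\|g\|\le(L\mu\Gamma)^{1/2}\|g\| .\tag{S3}$$

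Test against a function $h\in L^2$ with $k\le K$. Apply (4) with the exponents $(\infty,2,2)$, together with (a) and (b). Let $A_N$ be the $N$th term of $A(\mu)$. The shells $N_1,N_2,N_3$ of $y,g,h$ contribute at most a constant times

$$\frac{\theta_n(\mu)}{\theta_{N_1}(\mu)}(N_2N_3)^{1/2}A_{N_1}\|g_{N_2}\|\,\|h_{N_3}\| .$$

If $N_1=n$, the prefactor is $\lesssim K$ and $N_2\sim N_3$. The Cauchy–Schwarz inequality sums these terms to $KA(\mu)\|g\|\|h\|$.

Otherwise one of $N_2,N_3$ is comparable to $N_1$, and the other is $n$. The prefactor is then

$$\lesssim K\,[\min(n,\mu)/\min(N_1,\mu)]^{1/2}.$$

Its square sums over $n\le N_1$ to $O(K^2L)$. A second use of Cauchy–Schwarz gives (S3).

**Step 2: the near-resonant part of the nonlinearity.** For $\mu_1\le\mu\le K$, write

$$u^2=u_\mu^2+\sum_{\mu\le\mu'<K}(u_{2\mu'}-u_{\mu'})(u_{2\mu'}+u_{\mu'})+(u-u_K)(u+u_K).$$

Apply (S3) to the first term with $\|g\|\le e$. Apply it to each term of the sum at the rate $2\mu'$, with $\|g\|\le m(\mu')$. The last term contributes $O((K\Gamma)^{1/2}m(K))$, as in (S2). Hence

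$$\Phi(\mu)\lesssim(L\Gamma)^{1/2}\big(\mu^{1/2}e+Lb\big).\tag{S4}$$

By (S2), this also holds for $\mu>K$.

**Step 3: the frequency broadening.** Divide the Fourier transform of (S1) by $\omega-k$ in the region $|\omega-k|>\mu$. The contributions to $m(\mu)^2$ are as follows.

- The delta functions give $O([\mathcal N(0)+\mathcal N(T)]/\mu)$.
- The force gives $O(I/\mu)$.
- On modes with $\gamma\le\mu$, the damping term gives at most $\|\gamma\psi\|^2/\mu^2\le D/\mu$.
- On modes with $\gamma>\mu$ the equation is not needed, since their entire squared norm is at most $D/\mu$.

Splitting $F$ dyadically in $|\omega-k|$ and using (S4), we obtain

$$m(\mu)\lesssim\frac B{\mu^{1/2}}+\sum_{\mu'\ge\mu}\frac{\Phi(2\mu')}{\mu'}\lesssim\frac{B+(L\Gamma)^{1/2}e}{\mu^{1/2}}+\frac{(L^3\Gamma)^{1/2}b}{\mu}.$$

For $\mu\ge\mu_1$ and large $C_1$, the last term can be absorbed into the left side. Therefore

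$$b\lesssim B+(L\Gamma)^{1/2}e .\tag{S5}$$

**Step 4: the flux.** We have $|\int\Pi_\kappa dt|\le\kappa\int|\hat\psi||\hat F|$. Split this integral dyadically in $|\omega-k|$. It is at most $\kappa$ times

$$e\,\Phi(2\mu_1)+\sum_{\mu_1\le\mu<K}m(\mu)\Phi(4\mu)+m(K)\|F\| .$$

Insert (S2) and (S4). Use $m(\mu)\le b\mu^{-1/2}$ against the first term of (S4), and $m(\mu)\le e$ against the second. The expression is then

$$\lesssim L^2\Gamma e^2+(L^5\Gamma)^{1/2}eb .$$

Now (S5) and $e^2=\int_0^T\mathcal N dt$ give (6). ∎

### III. Scale-local interactions

Repeat Sec. II shell by shell, using $z_N$ instead of $\psi$. Constants may now depend on $\lambda$. Let $F_N$ be the $N$th shell of the nonlinear term in (3), and put

$$\Gamma_N=N\alpha_N^2\ge\alpha^2,\qquad e_N=\alpha_NT^{1/2},\qquad B^2=\alpha^2+L\epsilon T,$$

$$m_N(\mu)=\|(1-Q_\mu)z_N\|,\qquad b_N=\max_{\alpha^2\le\mu\le\lambda N}\mu^{1/2}m_N(\mu).$$

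Let $b_N^*$ be the largest $b_{N'}$ among the shells coupled to $N$. By (8) with $\theta=1$, we have $\|z_N\|\le e_N$, $E\lesssim\alpha^2$ and $\|F_N\|\lesssim N\alpha_Ne_N$.

All shells in a triad are comparable. So for $\mu\gtrsim\Gamma_N$, (4) and (8) replace the factor $(L\mu\Gamma)^{1/2}$ in (S3) by

$$N\theta_N(\mu)\alpha_N\lesssim(\mu\Gamma_N)^{1/2}.$$

Step 2, with the sum stopped at $\mu'=N$, gives

$$\|Q_\mu F_N\|\lesssim\Gamma_N^{1/2}\big(\mu^{1/2}e_N+Lb_N^*\big).\tag{S6}$$

Put $\mu_N\sim C_1L^2\Gamma_N$. Use $m_N\le e_N$ for $\mu<\mu_N$, and Step 3 for $\mu\ge\mu_N$. In Step 3 the end points, the force and the damping together contribute $O(B^2/\mu)$ to $m_N^2$. Thus

$$b_N\le C\,C_1^{1/2}\big(L\Gamma_N^{1/2}e_N+B\big)+C\,C_1^{-1/2}\,b_N^* .$$

The bracket changes by a bounded factor between coupled shells. Divide by it, take the maximum over $N$, and choose $C_1$ large. This gives

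$$b_N\lesssim L\Gamma_N^{1/2}e_N+B.$$

By Step 4 and (S6), the energy transferred to any set of modes in shell $N$ is

$$\lesssim L^3Y_N+L^2Y_N^{1/2}B,\qquad Y_N=\Gamma_Ne_N^2=T\alpha^4N^{1-4s}.$$

The modes $k>\kappa$ are not pumped and dissipate $\epsilon T$. They must therefore receive at least $\epsilon T-O(\alpha^2)$. They occupy $O(L)$ shells, in which $Y_N\lesssim Y_\kappa$ because $s\ge1/4$. Hence

$$\epsilon T\lesssim\alpha^2+L^4Y_\kappa+L^3Y_\kappa^{1/2}(\alpha^2+L\epsilon T)^{1/2}.$$

Young's inequality gives (9). ∎

### IV. Onsager threshold for the full equation

Constants may now depend on the solution, on $s$ and on $\eta$.

Condition (10) with $\theta=1$ gives $\|z_N\|_4\lesssim N^{-s}$. Together with $u_t=-\Lambda w+f$, this shows that increments of $u$ over a space-time distance $\ell$ are $O(\ell^s)$ in $L^4$.

**Step 1: reduction to triads.** Let $\varrho$ be the kernel of $S$, and let $\delta_hu=u(\mathbf r-\mathbf h)-u(\mathbf r)$. The identity of Constantin, E and Titi [8] reads

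$$\tau=\int\varrho(\mathbf h)(\delta_hu)^2d\mathbf h-\Big(\int\varrho(\mathbf h)\,\delta_hu\,d\mathbf h\Big)^2 .$$

So the flux is a superposition of integrals $\int\eta^3g_1g_2g_3$, where

$$g_1=\delta_{h_1}u_{N_1},\qquad g_2=\delta_{h_2}u_{N_2},\qquad g_3=\Lambda Sw_{N_3},\qquad N_3\lesssim\kappa .$$

The operators applied to these shells have kernels with $L^1$ norms $O(c_j)$, where $c_j=\min(1,N_j|\mathbf h_j|)$ for $j=1,2$, and $c_3=N_3$. By (10), $[g_j]_{4,\theta}\lesssim\sigma_j=c_jN_j^{-s}$.

Let $N=\max N_j$, $n=\min N_j$, $\mu_0\sim N^{1/(1+s)}$ and $W=1+\kappa|\mathbf h_1|+\kappa|\mathbf h_2|$. We shall prove

$$\Big|\int\eta^3g_1g_2g_3\Big|\lesssim W\sigma_1\sigma_2\sigma_3\,(\mu_0/n)^{1/2}.\tag{S7}$$

If $n\lesssim\mu_0$, or if $N$ is bounded, this is Hölder's inequality. So assume $n\gg\mu_0\gg1$. The force then vanishes on all three shells, and $\ell=1/\mu_0$ satisfies $\ell\ge1/n\gtrsim1/\kappa$.

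**Step 2: freezing the sound speed.** Choose $\chi\ge0$ to be the product of a smooth compactly supported function of time and a rapidly decaying band-limited function of space. For a center $(\mathbf r_0,t_0)$, put

$$\chi_0=\chi\Big(\frac{\mathbf r-\mathbf r_0}\ell,\frac{t-t_0}\ell\Big),\qquad u_0=u(\mathbf r_0,t_0),\qquad c^2=1+2u_0\in[\tfrac12,\tfrac32].$$

The integral in (S7) is a constant times the average over centers of $\ell^{-4}\int\prod_j(\chi_0\eta g_j)$. Below, all norms include this normalized average.

On the shells in question, the following identity is exact:

$$(\partial_t-ic\Lambda)(cu+iw)=i\Lambda\,(u-u_0)^2 .\tag{S8}$$

Let $G_j$ be $\chi_0\eta$ times the result of applying the operator that defines $g_j$ to $cu+iw$. Then $\chi_0\eta g_j$ equals $c^{-1}\mathrm{Re}\,G_j$ or $\mathrm{Im}\,G_j$.

We estimate $(\partial_t-ic\Lambda)G_j$. The derivative of $\chi_0\eta$ and the commutator $[\Lambda,\chi_0]$ contribute $O(\sigma_j/\ell)$ in $L^2$. For the commutator this follows from Plancherel's theorem and $\big||\mathbf k+\mathbf p|-k\big|\le p$.

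For the source in (S8), note that the kernel of a shell filter has zero mean. It therefore acts only on the increments

$$\delta_y(u-u_0)^2=\delta_yu\,\big(\delta_yu+2(u-u_0)\big),\qquad|\mathbf y|\sim1/N_j .$$

In $L^4$, the first factor is $O(N_j^{-s})$. The second is $O((W\ell)^s)$, since it is evaluated at distances $O(\ell+|\mathbf h_j|)$ from the center, up to rapidly decaying tails. Thus the source contributes $O(W\sigma_jN\ell^s)$.

The choice of $\mu_0$ makes $N\ell^s\sim1/\ell=\mu_0$. Using the filters $Q_\mu$ with the frozen speed $c$, we conclude that

$$\|(1-Q_\mu)G_j\|\lesssim W\sigma_j\,\mu_0/\mu .\tag{S9}$$

For $\mu\ge\mu_0$ we have $\theta_{N_j}(\mu)\ge N_j^{-1/8}$, so (10) applies at these angles. Multiplication by $\chi_0$ moves wave vectors by $O(\mu_0)$, which is at most of the order of the cone width $N_j\theta_{N_j}(\mu)$. It mixes only neighboring cones, so

$$[G_j]_{4,\theta_{N_j}(\mu)}\lesssim\sigma_j .\tag{S10}$$

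**Step 3: summation over the broadening.** Let $\mathcal T_\mu$ be the triple integral with each $G_j$ replaced by $Q_\mu G_j$. Let $\mathcal T$ be the unfiltered integral. Write

$$\mathcal T=\mathcal T_{\mu_0}+\sum_{\mu_0\le\mu<n}(\mathcal T_{2\mu}-\mathcal T_\mu)+(\mathcal T-\mathcal T_n).$$

Each difference is a sum of terms in which one factor is controlled by (S9). Put that factor in $L^2$ and the other two in $L^4$. For $\mathcal T_{\mu_0}$, put any one factor in $L^2$. The last difference is covered by the case $\mu=n$ of the Lemma.

By (4), (a), (b) and (S10), followed by Hölder's inequality over the centers,

$$|\mathcal T|\lesssim W\sigma_1\sigma_2\sigma_3\Big[\Big(\frac{\mu_0}n\Big)^{1/2}+\sum_{\mu_0\le\mu\le n}\Big(\frac\mu n\Big)^{1/2}\frac{\mu_0}\mu\Big].$$

The sum is geometric, which proves (S7).

**Step 4: summation over shells.** For $j=1,2$ we have $c_j\le W\min(1,N_j/\kappa)$, and powers of $W$ are integrable against $|\varrho|$. The two highest shells are comparable, and $N_3\lesssim\kappa$. Whichever of the three shells is lowest, (S7) then gives

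$$\Big|\int\eta^3\Pi^H_\kappa dt\Big|\lesssim\sum_N\ \sum_{n\lesssim\min(N,\kappa)}n^{1/2-s}\,\min(1,N/\kappa)^2\,N^{-2s+\frac1{2(1+s)}} .$$

For $1/4<s<1/3$, both sums are geometric and are dominated by $n\sim N\sim\kappa$. The total is

$$O\big(\kappa^{\frac12-3s+\frac1{2(1+s)}}\big)=O(\kappa^{-\delta}),$$

which is (11).

If $\delta>0$, let $\kappa\to\infty$ in the balance for the filtered Hamiltonian. The flux term vanishes against every $\eta^3$, and every test function is a difference of two such cubes. The Hamiltonian therefore changes only by the work of the force. ∎

---

### References

[1] V. E. Zakharov, J. Appl. Mech. Tech. Phys. **6**(4), 22 (1965); V. E. Zakharov and R. Z. Sagdeev, Sov. Phys. Dokl. **15**, 439 (1970).

[2] B. B. Kadomtsev and V. I. Petviashvili, Dokl. Akad. Nauk SSSR **208**, 794 (1973).

[3] A. C. Newell and P. J. Aucoin, J. Fluid Mech. **49**, 593 (1971).

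[4] V. S. L'vov, Yu. L'vov, A. C. Newell and V. E. Zakharov, Phys. Rev. E **56**, 390 (1997).

[5] E. A. Kochurin and E. A. Kuznetsov, arXiv:2407.08352; see also their review, arXiv:2504.18174.

[6] Y. Zhu, G. Krstulovic and S. Nazarenko, arXiv:2408.15163; G. Costa, G. Krstulovic and S. Nazarenko, arXiv:2508.09799; A. Soffer and M.-B. Tran, arXiv:1811.06951.

[7] E. Lindborg, arXiv:1906.05500.

[8] P. Constantin, W. E and E. S. Titi, Commun. Math. Phys. **165**, 207 (1994); P. Gwiazda, M. Michálek and A. Świerczewska-Gwiazda, Arch. Ration. Mech. Anal. **229**, 1223 (2018).

[9] S. Klainerman and M. Machedon, Commun. Pure Appl. Math. **46**, 1221 (1993); T. Tao, Commun. Math. Phys. **224**, 443 (2001).

[10] H. Bahouri and J.-Y. Chemin, Amer. J. Math. **121**, 1337 (1999); D. Tataru, Amer. J. Math. **122**, 349 (2000).

[11] R. H. Kraichnan, Phys. Fluids **7**, 1723 (1964).
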